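\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\begin{center}
\textbf{\large Change of variable and Fourier coefficients\\ of pairs and triples of functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textbf{Abstract.} We show that for any two continuous real-valued functions on the circle there is a single change of variable after which their Fourier coefficients are $o(1/|k|)$. No prescribed faster rate is attainable for all pairs, and for three functions even $O(1/|k|)$ is in general unattainable. We also show that a class $H^\omega$ admits the estimate $O(1/|k|)$ after a change of variable only if it consists of Lipschitz functions. These results answer questions of V.~Lebedev.}
\end{quotation}

\begin{center}
\textbf{Introduction}
\end{center}

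Let $C(T)$ be the space of continuous real-valued functions on the circle $T=\mathbb R/2\pi\mathbb Z$. A change of variable is a homeomorphism $h$ of $T$ onto itself. Given a family in $C(T)$, we ask how fast the Fourier coefficients $\widehat{f\circ h}(k)$ can be made to decrease, with one $h$ for all members $f$ of the family.

The subject begins with the P\'al--Bohr theorem on uniform convergence, which J.-P. Kahane and Y. Katznelson [4] extended to compact families; see the survey [2]. For the size of the coefficients the following is known.

\medskip

\textsc{Theorem} A (A. A. Saakyan [3], 1979). \emph{If a sufficiently regular positive sequence $\alpha(n)$ has infinite sum, then each $f\in C(T)$ satisfies $\widehat{f\circ h}(k)=O(\alpha(|k|))$ for a suitable $h$. In particular, one function can always be given coefficients $o(1/|k|)$.}

\medskip

Let $\omega$ be an increasing continuous function with $\omega(0)=0$. The class $H^\omega(T)$ consists of the $f\in C(T)$ whose modulus of continuity $\omega(\delta,f)$ is $O(\omega(\delta))$. For $\omega(\delta)=\delta^\alpha$ we write $\mathrm{Lip}_\alpha$.

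\medskip

\textsc{Theorem} B (V. Lebedev [1], 1990). \emph{For each $\omega$ and each sequence $\lambda_n\to\infty$, some change of variable gives $\widehat{f\circ h}(k)=O(\lambda_{|k|}/|k|)$ for all $f\in H^\omega(T)$. If $\omega(\delta)\log(1/\delta)\to\infty$ as $\delta\to0$, then none gives $o(1/|k|)$ for all $f\in H^\omega(T)$.}

\medskip

Four questions are left open in [1, \S~1]. Is $O(1/|k|)$ attainable for every pair of continuous functions? Is $o(1/|k|)$ attainable for every pair? Is $O(1/|k|)$ attainable for every class $H^\omega$? For which $\omega$ is $o(1/|k|)$ attainable? A pair is the same thing as one complex-valued function, and the complex case of Saakyan's theorem is also raised in [7, \S~6].

The results known for pairs are negative. By a theorem of Kahane and Katznelson, Theorem A fails for pairs for a certain sequence $\alpha$ (see [2, Theorem 4.3]). Also, a pair cannot in general be brought into the Sobolev space $W_2^{1/2}$, defined by
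$$
\|g\|_{W_2^{1/2}}^2=\sum_k|k||\widehat g(k)|^2<\infty.
$$
This was proved in [1], and for pairs in $\mathrm{Lip}_\alpha$, $\alpha<1/2$, in [5]. Nor can the whole class $\mathrm{Lip}_{1/2}$ be brought into this space [6].

We answer all four questions. Our main result (\S~1) is that \emph{for every pair of functions in $C(T)$ there is a change of variable after which both have Fourier coefficients $o(1/|k|)$.}

This is sharp in two respects (\S~2). First, \emph{for each sequence $\eta_n\to0$ there is a pair for which $O(\eta_{|k|}/|k|)$ is unattainable.} Second, \emph{there are three functions for which $O(1/|k|)$ is unattainable.} Thus the factor $\lambda_{|k|}$ in Theorem B can be replaced by $o(1)$ for two functions, and cannot be removed for three.

In \S~3 we show that \emph{each of the estimates $O(1/|k|)$ and $o(1/|k|)$ is attainable for $H^\omega(T)$ if and only if $\liminf_{\delta\to0}\omega(\delta)/\delta<\infty$.} We also strengthen the result of [1] on weighted absolute convergence.

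Several ideas come from earlier work. Conformal mappings were brought into the subject by P\'al and Bohr. Different parts of a function are placed at widely separated scales in [3] and [4]. Our random construction is of the kind used by Salem and by Bluhm [11] to produce Salem sets, and Lemma 3 is the rounding argument of Beck and Fiala [12]. Kozma and Olevski\v{\i} [8] combined random homeomorphisms with discrepancy estimates, in a different way, to obtain uniform convergence. The geometric difference between plane and space arcs goes back to Whitney [10] and to Besicovitch and Schoenberg [9]; it is shown in [9] that a plane Jordan arc has inscribed polygons with arbitrarily small sum of squares of the sides.

\begin{center}
\textbf{\S~1. Estimates for pairs of functions}
\end{center}

\textsc{Theorem 1.} \emph{For every continuous function $f:T\to\mathbb C$ there exists a homeomorphism $h$ of $T$ onto itself such that
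$$
|\widehat{f\circ h}(k)|=o(1/|k|),\qquad |k|\to\infty,
$$
and $|k\,\widehat{f\circ h}(k)|\le C\|f\|_\infty$ for all $k$, where $C$ is an absolute constant.}

\medskip

We construct the inverse of $h$, allowing it at first to have jumps and intervals of constancy. Lemmas 1 and 2 remove these. Lemmas 3--6 treat continuous functions of class $W_2^{1/2}$ with any number of components. The plane enters only in Lemma 7.

In this section intervals are compact and nondegenerate unless stated otherwise. The functions $F,G,H,R$ are continuous, with values in $\mathbb C^d$, and $C$ denotes constants depending only on $d$. We write $\Delta_JF$ for the increment of $F$ over an interval $J$, and $\osc_JF$ for the diameter of $F(J)$. By $F_J(x)$ we denote the increment of $F$ over $J\cap(-\infty,x]$, which is zero if this set is empty. Thus $F_J$ is continuous, has the same increments as $F$ in $J$, and is constant on each side of $J$.

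If $u$ has bounded variation, integration by parts gives
$$
\bigg|\int_Ju\,dF\bigg|\le\Big(\sup_J|u|+\mathrm{Var}(u,J)\Big)\osc_JF.
\eqno(1)
$$
The values of $u$ at the endpoints of $J$ do not affect the integral, so the supremum and the variation may be taken over the interior of $J$.

A \emph{clock} on an interval $I$ is a nondecreasing function $\varphi:I\to\mathbb R$. For $F$ defined on $I$ put
$$
M(\xi;F,\varphi)=\sup_{J\subseteq I}\bigg|\int_Je^{i\xi\varphi}\,dF\bigg|,
\qquad \|F,\varphi\|=\sup_{\xi\in\mathbb R}M(\xi;F,\varphi).
$$
Note that $M(0;F,\varphi)=\osc_IF$. The clock is \emph{good} for $F$ if $M(\xi;F,\varphi)\to0$ as $|\xi|\to\infty$. We shall use three properties.

(a) If clocks $\varphi_n$ converge uniformly to $\varphi$, then $M(\xi;F,\varphi_n)\to M(\xi;F,\varphi)$ uniformly on bounded sets of $\xi$.

(b) If $F$ is constant on an interval $K$ and a clock $\psi$ is constant on each side of $K$, then $M(\xi;F,\varphi+\psi)\le2M(\xi;F,\varphi)$.

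(c) Let $\sigma$ be a continuous nondecreasing map of an interval onto $I$. If a clock $\psi$ equals $\varphi\circ\sigma$ outside the intervals of constancy of $\sigma$, then $M(\xi;F\circ\sigma,\psi)=M(\xi;F,\varphi)$.

For (b), integrate separately on the two sides of $K$. Properties (a) and (c) are clear for $F\in C^1$; in (c) one uses that the measure $d\sigma$ vanishes on the intervals of constancy and is carried by $\sigma$ to Lebesgue measure. They extend to continuous $F$ by uniform approximation and (1).

\medskip

\textsc{Lemma 1.} \emph{Let $\varphi$ be a good clock for $F$ on $I$, and let $\varepsilon>0$. There is an increasing homeomorphism $h:[0,2\pi]\to I$ such that the identity is a good clock for $F\circ h$, and $\|F\circ h,\mathrm{id}\|\le\|F,\varphi\|+2\varepsilon$.}

\medskip

\textsc{Proof.} Let $K_1,K_2,\ldots$ be the closures of the maximal open intervals on which $\varphi$ is constant. Since $\varphi$ is good, $F$ is constant on each $K_j$. Put $\varphi_0=\varphi$ and
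$$
\varphi_j(x)=\varphi_{j-1}(x)+\tau_j|K_j\cap(-\infty,x]|,\qquad 0<\tau_j<2^{-j}.
$$
These clocks are good by (b). Using (b) for large $|\xi|$ and (a) for the other $\xi$, choose $\tau_j$ so that $M(\xi;F,\varphi_j)\le M(\xi;F,\varphi_{j-1})+2^{-j}\varepsilon$ for all $\xi$. The limit $\psi$ of the $\varphi_j$ is strictly increasing, and $M(\xi;F,\psi)\le M(\xi;F,\varphi_j)+2^{-j}\varepsilon$ for every $j\ge0$. So $\psi$ is good and $\|F,\psi\|\le\|F,\varphi\|+\varepsilon$. After an affine change of its values, $\psi$ takes the endpoints of $I$ to $0$ and $2\pi$. Let $h_0:[0,2\pi]\to I$ be the continuous nondecreasing function with $h_0\circ\psi=\mathrm{id}$.

Let $\mathcal H$ be the set of continuous nondecreasing maps $h$ of $[0,2\pi]$ onto $I$ such that the identity is good for $F\circ h$. By (c), $h_0\in\mathcal H$ and $\|F\circ h_0,\mathrm{id}\|=\|F,\psi\|$. It follows from (1) that $\mathcal H$ is complete in the metric
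$$
\|h_1-h_2\|_\infty+\|F\circ h_1-F\circ h_2,\mathrm{id}\|.
$$
For rational $0<p<q<2\pi$ the set $\{h\in\mathcal H:h(p)<h(q)\}$ is open. We claim that it is dense.

Suppose that $h(p)=h(q)$, and let $[a,b]\supseteq[p,q]$ be the maximal interval of constancy of $h$. Either $b<2\pi$ or $a>0$; by symmetry assume the former. Take $b'>b$ close to $b$. Define $\widetilde h$ to be $h$ outside $[p,b']$, the constant $h(b')$ on $[q,b']$, and on $[p,q]$ the composition of $h$ with the increasing affine map of $[p,q]$ onto $[b,b']$. Then $\widetilde h(p)<\widetilde h(q)$. For $G=F\circ h$ and $\widetilde G=F\circ\widetilde h$ we have $\widetilde G-G=\widetilde G_{[p,q]}-G_{[b,b']}$, and the two terms differ by an affine change of variable. Hence $\widetilde h\in\mathcal H$, and its distance from $h$ is at most
$$
h(b')-h(b)+2\|G_{[b,b']},\mathrm{id}\|.
$$
This tends to zero as $b'\to b$, because
$$
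M(\xi;G_{[b,b']},\mathrm{id})\le\min\big\{M(\xi;G,\mathrm{id}),\ (1+2\pi|\xi|)\osc_{[b,b']}G\big\}.
$$
The claim follows. By Baire's theorem there is a strictly increasing $h\in\mathcal H$ within distance $\varepsilon$ of $h_0$. The lemma is proved.

\medskip

Let $\mathcal J$ be a family of nonoverlapping subintervals of $I$ with
$$
D(\mathcal J)=\sum_{J\in\mathcal J}|\Delta_JF|+2\sup_{J\in\mathcal J}\osc_JF<\infty.
$$
Then $\sum_{J\in\mathcal J}F_J$ converges uniformly. The \emph{remainder} $R=F-\sum_{J\in\mathcal J}F_J$ is continuous and is constant on each $J\in\mathcal J$. If a clock $\varphi$ is constant in the interior of each $J\in\mathcal J$, then
$$
M\Big(\xi;\sum_{J\in\mathcal J}F_J,\varphi\Big)\le D(\mathcal J),
\eqno(2)
$$
since the endpoints of an interval of integration cut at most two members of $\mathcal J$. If, in addition, $\varphi$ is good for $R$, we call $(\varphi,\mathcal J)$ a \emph{partial clock} for $F$, and the members of $\mathcal J$ its \emph{gaps}.

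\medskip

\textsc{Lemma 2.} \emph{Let $\mathcal K$ be a family of subintervals of $I$ with $I\in\mathcal K$, and let $\beta_0\ge\beta_1\ge\ldots$ be positive numbers tending to zero. Suppose that for each $K\in\mathcal K$ the restriction $F|K$ has a partial clock $(\psi_K,\mathcal J_K)$ whose gaps belong to $\mathcal K$ and have length at most $|K|/2$. Suppose also that
$$
\max_i\|F|K_i,\psi_{K_i}\|\le\beta_r,\qquad
\sum_i\sum_{J\in\mathcal J_{K_i}}|\Delta_JF|\le\beta_r
\eqno(3)
$$
whenever $K_1,\ldots,K_m\in\mathcal K$ are nonoverlapping and have length at most $2^{-r}|I|$. Then $F$ has a good clock $\varphi$ with $\|F,\varphi\|\le8\beta_0$.}

\medskip

\textsc{Proof.} We first show how to fill one gap. Let $(\varphi,\mathcal J)$ be a partial clock for $F$ with remainder $R$, and let $K\in\mathcal J\cap\mathcal K$. Extend $\psi_K$ to $I$ by its values at the endpoints of $K$. For $\tau>0$ put
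$$
\varphi'=\varphi+\tau\psi_K,\qquad \mathcal J'=(\mathcal J\setminus\{K\})\cup\mathcal J_K.
$$
If $H$ is constant on each side of $K$, then $M(\xi;H,\varphi')=M(\tau\xi;H|K,\psi_K)$. Take $H=F_K-\sum_{J\in\mathcal J_K}F_J$ and apply (b) to $R$. We see that $\varphi'$ is good for the new remainder $R+H$, so $(\varphi',\mathcal J')$ is a partial clock. Taking $H=F_K$ and using (2) for $\mathcal J\setminus\{K\}$, we obtain
$$
M(\xi;F,\varphi')\le2M(\xi;R,\varphi)+\|F|K,\psi_K\|+D(\mathcal J).
$$
Given $\varepsilon>0$, the first term on the right is less than $\varepsilon$ outside a bounded set of $\xi$ that does not depend on $\tau$. On that set we use (a). Thus, for small $\tau$, we have $\|\varphi'-\varphi\|_\infty\le\varepsilon$ and, for all $\xi$,
$$
M(\xi;F,\varphi')\le\max\big\{M(\xi;F,\varphi),\ \|F|K,\psi_K\|+D(\mathcal J)\big\}+\varepsilon.
\eqno(4)
$$

Start with $\varphi_0=0$ and the single gap $I$, and put $\beta_{-1}=\beta_0$. Suppose we have a partial clock $(\varphi_r,\mathcal J_r)$ whose gaps belong to $\mathcal K$, have length at most $2^{-r}|I|$, and satisfy $\sum|\Delta_JF|\le2\beta_{r-1}$. Select finitely many gaps so that the others have length at most $2^{-r-1}|I|$ and satisfy $\sum|\Delta_JF|\le\beta_r$. Fill the selected gaps one after another, with errors $\varepsilon$ of sum at most $2^{-r}\beta_0$. By (3), the result $(\varphi_{r+1},\mathcal J_{r+1})$ satisfies the same conditions with $r+1$ in place of $r$.

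Throughout this step $\sum|\Delta_JF|\le3\beta_{r-1}$. Also $\osc_JF\le\beta_r$ for every gap, by (3). Hence $D(\mathcal J)\le5\beta_{r-1}$, and (4) gives
$$
M(\xi;F,\varphi_{r+1})\le\max\{M(\xi;F,\varphi_r),6\beta_{r-1}\}+2^{-r}\beta_0.
$$
The clocks $\varphi_r$ converge uniformly to a clock $\varphi$. By (a),
$$
M(\xi;F,\varphi)\le\max\{M(\xi;F,\varphi_r),6\beta_{r-1}\}+2^{1-r}\beta_0,\qquad r\ge0.
$$
For $r=0$ this gives $\|F,\varphi\|\le8\beta_0$. By (2), $\limsup_{|\xi|\to\infty}M(\xi;F,\varphi_r)\le5\beta_{r-1}$. Since $r$ is arbitrary, $\varphi$ is good. The lemma is proved.

\medskip

\textsc{Lemma 3} (cf. [12]). \emph{Let $p_1,\ldots,p_n$ be nonnegative finitely supported functions on $\mathbb Z$, each with sum at most $b>0$. For every positive integer $L$ there are $m_1,\ldots,m_n\in\{0,\ldots,L-1\}$ such that
$$
\sum_ip_i(u-m_i)\le\frac1L\sum_{i,l}p_i(l)+2b\qquad\forall u\in\mathbb Z.
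$$}

\textsc{Proof.} Consider variables $x_{im}\in[0,1]$, $0\le m<L$, with $\sum_mx_{im}=1$ for each $i$, and the forms $\ell_u=\sum_{i,m}x_{im}p_i(u-m)$. Initially let $x_{im}=1/L$, so that $\ell_u\le L^{-1}\sum_{i,l}p_i(l)$. Call a variable free if it is neither $0$ nor $1$. Call a form large if the sum of its coefficients at the free variables exceeds $2b$.

If there are $\nu>0$ free variables, then fewer than $\nu/2$ forms are large. At most $\nu/2$ indices $i$ have a free variable, since each such index has at least two. We can therefore move the free variables along a line, preserving the large forms and the sums $\sum_mx_{im}$, until one of them reaches $0$ or $1$. Repeat until no variable is free. A form does not change while it is large, and afterwards it changes by at most $2b$ in total. Define $m_i$ by $x_{im_i}=1$. The lemma is proved.

\medskip

The dyadic subintervals of rank $n$ of an interval $K$ are obtained by dividing it into $2^n$ equal parts. A sequence of partitions $\mathcal P_0=\{K\},\mathcal P_1,\ldots$ is called \emph{admissible} if, in passing from $\mathcal P_s$ to $\mathcal P_{s+1}$, each interval is either kept or halved.

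The terms of a convergent positive series need not be $O(1/s)$. The next lemma shows that for sums over dyadic intervals this rate can be attained by delaying some halvings and abandoning a few intervals.

\medskip

\textsc{Lemma 4.} \emph{Let weights $w_J\ge0$ with sum $W\le1$ be assigned to the dyadic subintervals of $K$. There are a family $\mathcal J$ of nonoverlapping dyadic intervals of positive rank and an admissible sequence $\mathcal P_s$ such that each $J\in\mathcal J$ belongs to $\mathcal P_s$ for all large $s$, the members of $\mathcal P_s\setminus\mathcal J$ have rank at least $s/8$, and
$$
\sum_{J\in\mathcal J}\sqrt{w_J}\le2W,\qquad
\sum_{J\in\mathcal P_s\setminus\mathcal J}w_J\le\frac{40}{s+1},\quad s\ge0.
\eqno(5)
$$}

\textsc{Proof.} Let $q_n$ be the total weight of rank $n$, and put $E_j=\sum_{2^j\le n<2^{j+1}}q_n$ for $j\ge0$. Choose $n_j\in[2^j,2^{j+1})$ with $q_{n_j}\le2^{-j}E_j$. In particular $n_0=1$.

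Call an interval $J$ of rank $n_j$ heavy if its dyadic subintervals of ranks $n_j,\ldots,n_{j+1}$ have total weight greater than $2^{-j}$. There are at most $2^j(E_j+E_{j+1})$ heavy intervals of rank $n_j$. By the Cauchy inequality, the sum of $\sqrt{w_J}$ over them is at most
$$
\big(2^j(E_j+E_{j+1})q_{n_j}\big)^{1/2}\le E_j+E_{j+1}.
$$
Let $\mathcal J$ be the family of maximal heavy intervals. The first inequality in (5) follows.

Let $\mathcal P_1$ consist of the halves of $K$. The remaining partitions are constructed in stages $j=0,1,\ldots$, where stage $j$ has $2^{j+2}$ steps. At the beginning of stage $j$ the partition consists of the members of $\mathcal J$ of rank at most $n_j$ and of the intervals $J_i$ of rank $n_j$ not contained in them. The former are kept from now on. The latter are not heavy.

Put $N=n_{j+1}-n_j<3\cdot2^j$. For $0<l<N$ let $p_i(l)$ be the total weight of the subintervals of $J_i$ of rank $n_j+l$, and put $p_i(l)=0$ for other $l$. Apply Lemma 3 with $L=2^j$ and $b=2^{-j}$. At step $u=1,\ldots,2^{j+2}$ of the stage, let $J_i$ be partitioned into its subintervals of rank
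$$
n_j+\min\{N,\max\{u-m_i,0\}\}.
$$
At the last step all these ranks equal $n_{j+1}$, so the next stage can begin. At step $u$ the intervals not in $\mathcal J$ have rank at least $2^j$ and total weight at most
$$
q_{n_j}+q_{n_{j+1}}+\sum_ip_i(u-m_i)\le5\cdot2^{-j}.
$$
Stage $j$ ends at $s=2^{j+3}-3$. This gives the remaining assertions for $s\ge2$, and for $s=0,1$ they are obvious. The lemma is proved.

\medskip

\textsc{Lemma 5.} \emph{Let $R$ be continuous on $K$, let $\mathcal P_s$ be admissible, and let $\eta_0\ge\eta_1\ge\ldots$ be positive numbers tending to zero. Suppose that for all $s$ and $J\in\mathcal P_s$ we have $\osc_JR\le\eta_s$ and $|\Delta_JR|\le a_{s,J}+b_{s,J}$, where $a_{s,J},b_{s,J}\ge0$ and
$$
\sum_{J\in\mathcal P_s}a_{s,J}^2\le\frac{\eta_s^2}{s+1},\qquad
\sum_{J\in\mathcal P_s}b_{s,J}\le\eta_s.
\eqno(6)
$$
Then $R$ has a good clock $\psi$ with $\|R,\psi\|\le C\eta_0$, which is constant in the interior of every interval that belongs to $\mathcal P_s$ for all large $s$.}

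\medskip

\textsc{Proof.} Let $U_{s,J}$, $s\ge1$, $J\in\mathcal P_s$, be independent random variables uniformly distributed on $[0,1]$. Put $e_{s,J}=2$ if $J$ is the right half of a member of $\mathcal P_{s-1}$, and $e_{s,J}=0$ otherwise. Define step functions by $\psi_0=0$ and
$$
\psi_s=\psi_{s-1}+4^{-s}(e_{s,J}+U_{s,J})\quad\text{on }J\in\mathcal P_s,
$$
assigning a common endpoint of two intervals to the right-hand one. Let $t_{s,J}$ be the value of $\psi_s$ in the interior of $J$. The functions $\psi_s$ increase to a limit $\psi$, and $0\le\psi-\psi_s\le4^{-s}$. If $J\in\mathcal P_{s-1}$ is halved at step $s$, then for all $m\ge s$ the function $\psi_m$ is at most $t_{s-1,J}+2\cdot4^{-s}$ on the left half and at least this number on the right half. Hence all the $\psi_m$, and $\psi$, are clocks. The assertion about constancy is clear.

Fix $s\ge0$, a number $\xi$ with
$$
4^{s+1}\le|\xi|\le4^{s+2},
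\eqno(7)
$$
and an interval $L$ which is a union of members of $\mathcal P_s$. Then
$$
Z_L(\xi)=\int_Le^{i\xi\psi}dR=\sum_{J\in\mathcal P_s,\,J\subseteq L}c_Je^{i\xi t_{s,J}},\qquad
c_J=\int_Je^{i\xi(\psi-\psi_s)}dR.
$$
Condition on all $U_{m,J}$ with $m>s$. The $c_J$ are then fixed. Approximating $\psi$ successively by $\psi_s,\psi_{s+1},\ldots$ and using $|\xi|\,|\psi_m-\psi_{m-1}|\le48\cdot4^{s-m}$, we get
$$
|c_J|\le48\sum_{m\ge s}4^{s-m}\sum_{J'\in\mathcal P_m,\,J'\subseteq J}|\Delta_{J'}R|.
$$
The inner sum has at most $2^{m-s}$ terms. By (6) and the Cauchy inequality we can therefore write $c_J=a_J+b_J$ with
$$
\|a\|_{l^2}\le48\sum_{l\ge0}4^{-l}2^{l/2}\frac{\eta_s}{\sqrt{s+1}}\le\frac{75\eta_s}{\sqrt{s+1}},\qquad
\|b\|_{l^1}\le64\eta_s.
\eqno(8)
$$
Put $a_J=0$ for $J\not\subseteq L$, and $Y=\sum_Ja_Je^{i\xi t_{s,J}}$.

For $0\le r\le s$, let $Y_r$ be the expectation of $Y$ given also the $U_{m,J}$ with $m\le r$. Then $Y_r=\sum_{J\in\mathcal P_r}a_J^{(r)}e^{i\xi t_{r,J}}$, where $a^{(s)}=a$ and
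$$
a_J^{(r-1)}=\sum_{J'\in\mathcal P_r,\,J'\subseteq J}a_{J'}^{(r)}\,
\mathbb E\exp\big(i\xi4^{-r}(e_{r,J'}+U_{r,J'})\big).
$$
This sum has at most two terms, and by (7) each expectation has modulus at most $2\cdot4^r/|\xi|\le1/2$. Hence $\|a^{(r-1)}\|_{l^2}^2\le\frac12\|a^{(r)}\|_{l^2}^2$. In particular, $|Y_0|\le\|a\|_{l^2}$.

Given the variables with $m<r$, the difference $Y_r-Y_{r-1}$ is a sum of independent terms of mean zero, bounded by $2|a_J^{(r)}|$, $J\in\mathcal P_r$. So $Y-Y_0$ is a sum of martingale differences whose bounds have squares of sum at most $8\|a\|_{l^2}^2$. Azuma's inequality [14] states that a sum of real martingale differences bounded by constants $\gamma_i$ exceeds $x$ in modulus with probability at most $2\exp(-x^2/(2\sum\gamma_i^2))$. Applying it to the $2d$ real coordinates and using (8), we obtain, for $A\ge1$,
$$
\mathbb P\big\{|Z_L(\xi)|>75(A+2)\eta_s\big\}\le4d\exp\big(-A^2(s+1)/(32d)\big).
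\eqno(9)
$$
The bound does not depend on the conditioning, so it holds unconditionally.

For each $s$ there are at most $4^s$ intervals $L$ and at most $32^{s+1}$ points $\xi\in8^{-s}\mathbb Z$ satisfying (7). If $A=A(d)$ is large, the sum of the bounds (9) over all these $s,L,\xi$ is less than $1$. Fix $\psi$ for which none of the events in (9) occurs.

Since $0\le\psi\le1$ and $\osc_KR\le2^s\eta_s$, estimate (1) gives
$$
|Z_L'(\xi)|\le(2+|\xi|)2^s\eta_s\le18\cdot8^s\eta_s
$$
in the range (7). Hence $|Z_L(\xi)|\le C\eta_s$ throughout this range. An arbitrary subinterval of $K$ consists of an interval $L$, possibly absent, and at most two pieces of members of $\mathcal P_s$. By (1), each piece contributes at most $(1+4^{-s}|\xi|)\eta_s\le17\eta_s$. Thus $M(\xi;R,\psi)\le C\eta_s$ under (7). For $|\xi|\le4$, estimate (1) gives $M(\xi;R,\psi)\le5\eta_0$. The lemma is proved.

\medskip

\textsc{Lemma 6.} \emph{Let $g:T\to\mathbb C^d$ be a continuous function of class $W_2^{1/2}$, regarded as a periodic function on $\mathbb R$. On every interval of length at most $2\pi$ it has a good clock $\varphi$ with $\|g,\varphi\|\le C(\|g\|_{W_2^{1/2}}+\osc_Tg)$.}

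\medskip

\textsc{Proof.} Let the given interval lie in $[a,a+2\pi]$. It is contained in $I=[\theta,\theta+4\pi]$ for each $\theta\in[a-2\pi,a]$. Consider the sum $\sum|\Delta_Jg|^2$ over all dyadic subintervals of $I$. By Parseval's identity, its mean over these $\theta$ is
$$
\sum_{n\ge0}2^n\sum_k4|\widehat g(k)|^2\sin^2(2\pi k2^{-n})\le C\|g\|_{W_2^{1/2}}^2.
$$
Fix $\theta$ for which the sum does not exceed its mean. A good clock remains good when restricted to a subinterval. By homogeneity, it therefore suffices to find a good clock on $I$ with $\|g,\varphi\|\le C$, assuming that $\sum|\Delta_Jg|^2\le1/2$ and $\osc_Tg\le1$.

Choose $1\le\lambda_0\le\lambda_1\le\ldots$ tending to infinity so slowly that the weights $w_J=\lambda_n^2|\Delta_Jg|^2$, where $n$ is the rank of $J$ in $I$, have sum at most $1$. Let $\rho_n$ be the largest oscillation of $g$ on an interval of rank $n$.

Let $K$ be a dyadic interval of rank $r$, and let $W_K$ be the total weight of its dyadic subintervals. Lemma 4 gives a family $\mathcal J_K$ and partitions $\mathcal P_s$ of $K$, and
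$$
\sum_{J\in\mathcal J_K}|\Delta_Jg|\le2W_K.
\eqno(10)
$$
Let $R=g-\sum_{J\in\mathcal J_K}g_J$ on $K$. If $J\in\mathcal P_s\cap\mathcal J_K$, then $R$ is constant on $J$, and we put $a_{s,J}=b_{s,J}=0$. For $J\in\mathcal P_s\setminus\mathcal J_K$ put
$$
a_{s,J}=|\Delta_Jg|,\qquad b_{s,J}=\sum_{J'\in\mathcal J_K,\,J'\subset J}|\Delta_{J'}g|.
$$
Then $|\Delta_JR|\le a_{s,J}+b_{s,J}$ and $\osc_JR\le3\osc_Jg+b_{s,J}$. By Lemma 4, the hypotheses of Lemma 5 hold with
$$
\eta_s=\frac7{\lambda_{r+[s/8]}}+3\rho_{r+[s/8]}+\sum_{J\in\mathcal J_K\setminus\mathcal P_s}|\Delta_Jg|.
$$
We obtain a partial clock $(\psi_K,\mathcal J_K)$ for $g|K$. By (2) and (10),
$$
\|g|K,\psi_K\|\le C\eta_0+D(\mathcal J_K)\le C(1/\lambda_r+\rho_r+W_K).
$$
Together with (10), this shows that Lemma 2 applies to the family of all dyadic subintervals of $I$, with
$$
\beta_r=C\Big(1/\lambda_r+\rho_r+\sum_{\mathrm{rank}\,J\ge r}w_J\Big).
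$$
The lemma is proved.

\medskip

\textsc{Lemma 7.} \emph{Every continuous function $F:K\to\mathbb C$ has a partial clock $(\psi,\mathcal J)$ such that $\Delta_JF=0$ for all gaps $J$, and $\|F,\psi\|\le C\osc_KF$.}

\medskip

\textsc{Proof.} We erase the loops of the curve $F$. Consider the closed sets $E\subseteq K$ that contain the endpoints of $K$ and are such that $F$ takes equal values at the two ends of each complementary interval. The intersection of a chain of such sets is again such a set. Indeed, let $(a,b)$ be complementary to the intersection. By compactness, $[a+\varepsilon,b-\varepsilon]$ lies in an interval $(a',b')\subseteq(a,b)$ complementary to some member of the chain. Then $F(a')=F(b')$, and letting $\varepsilon\to0$ gives $F(a)=F(b)$.

By Zorn's lemma there is a minimal set $E$. Let $\mathcal J$ consist of the closures of its complementary intervals. The remainder $R$ equals $F$ on $E$ and is constant on each $J\in\mathcal J$. By minimality, if $x<y$ are points of $E$ with $F(x)=F(y)$, then $[x,y]\in\mathcal J$. Hence the level sets of $R$ are connected. If $R$ is constant, take $\psi=0$. Otherwise $\Gamma=R(K)$ is a Jordan arc, which $R$ traverses monotonically.

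Let $\Phi(z)=cz+c_0+\sum_{n\ge1}c_nz^{-n}$ map $\{|z|>1\}$ conformally onto $\mathbb C\setminus\Gamma$. This map extends continuously to the unit circle, and the circle is the union of two arcs, each mapped homeomorphically onto $\Gamma$, in opposite directions. To see this, place the endpoints of $\Gamma$ at $\pm2$. The preimage of $\Gamma$ under $w\mapsto w+1/w$ is a Jordan curve made of two copies of $\Gamma$, and its exterior is mapped conformally onto $\mathbb C\setminus\Gamma$. Now apply Carath\'eodory's theorem that a conformal map between Jordan domains extends to a homeomorphism of their closures [15].

Put $g(t)=\Phi(e^{it})$. The area theorem gives $\sum n|c_n|^2\le|c|^2$, and $|c|=|\widehat g(1)|\le\mathrm{diam}\,\Gamma$. So $\|g\|_{W_2^{1/2}}\le\sqrt2\osc_KF$. Choose an interval $I$ of length less than $2\pi$ which $g$ maps homeomorphically onto $\Gamma$ in the same direction as $R$. Then $R=g\circ\sigma$, where $\sigma$ is a continuous nondecreasing map of $K$ onto $I$, constant on each $J\in\mathcal J$. Let $\varphi$ be the clock on $I$ given by Lemma 6, and put $\psi=\varphi\circ\sigma$. The assertion follows from (c) and (2). The lemma is proved.

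\medskip

We can now prove Theorem 1. Regard $f$ as a function on $I=[0,2\pi]$, and assume that it is not constant. For each interval $K\subseteq I$, apply Lemma 7 to the two halves of $K$, and join the two clocks by adding a constant to the second. This gives a partial clock for $f|K$ with $\|f|K,\psi_K\|\le C\osc_Kf$. Its gaps have length at most $|K|/2$, and $f$ has zero increment over each of them. So Lemma 2 applies to the family of all subintervals of $I$, with $\beta_r=C\omega(2^{-r}|I|,f)$.

Thus $f$ has a good clock $\varphi$ with $\|f,\varphi\|\le C\|f\|_\infty$. Take $h$ from Lemma 1, with $\varepsilon=\|f\|_\infty$. It defines a homeomorphism of $T$, and
$$
2\pi|k\,\widehat{f\circ h}(k)|=\bigg|\int_0^{2\pi}e^{-ikt}\,d(f\circ h)(t)\bigg|\le M(-k;f\circ h,\mathrm{id}).
$$
The theorem is proved.

\medskip

Lemmas 1 and 6 hold for every $d$, so they also give the following.

\medskip

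\textsc{Corollary 1.} \emph{For every finite family in $C(T)\cap W_2^{1/2}$, and in particular in $\mathrm{Lip}_\alpha$ with $\alpha>1/2$, there is a change of variable after which all its members have coefficients $o(1/|k|)$.}

\begin{center}
\textbf{\S~2. Sharpness of Theorem 1}
\end{center}

Both proofs in this section use the identity
$$
\int_T|G(t+u)-G(t)|^2dt=2\pi\sum_k|\widehat G(k)|^2|e^{iku}-1|^2.
\eqno(11)
$$
For $u>0$ we have $\sum_{k\ne0}k^{-2}|e^{iku}-1|^2\le Cu$. Hence, as $u\to+0$, the right-hand side of (11) is $O(u)$ if $\widehat G(k)=O(1/|k|)$, and is $o(u)$ if $\widehat G(k)=o(1/|k|)$.

\medskip

\textsc{Theorem 2.} \emph{Let $\eta_n>0$, $\eta_n\to0$. There exists a continuous $f:T\to\mathbb C$ such that the estimate $\widehat{f\circ h}(k)=O(\eta_{|k|}/|k|)$ fails for every homeomorphism $h$ of $T$.}

\medskip

\textsc{Proof.} We use the stability of winding numbers under averaging, as in the degree theory of Brezis and Nirenberg [13]. Define $\kappa(\delta)>0$ by
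$$
\kappa(\delta)^2=\sup_{0<u\le\delta}\frac{2\pi}u\sum_{k\ne0}\frac{\eta_{|k|}^2}{k^2}|e^{iku}-1|^2.
$$
Then $\kappa(\delta)\to0$ as $\delta\to0$. For $j\ge1$ let $r_j=2^{-j-2}$ and $z_j=2^{-j}+ir_j$. The closed discs with centres $z_j$ and radii $r_j$ are disjoint and touch the real axis. Choose $\delta_j$ with $\kappa(\delta_j)\le r_j/j$, and integers $N_j>4/(\delta_jr_j)$.

Let $f$ be a continuous closed curve that runs along the real axis from $1$ to $0$, going $N_j$ times round the $j$th circle when it reaches $2^{-j}$, and then returns to $1$ along the axis. We have $|f|\le1$ and $|f-z_j|\ge r_j$, and the winding number of $f$ about $z_j$ is $N_j$.

Suppose that $G=f\circ h$ satisfies $|\widehat G(k)|\le B\eta_{|k|}/|k|$ for $k\ne0$. Let $G_\delta(t)$ be the mean of $G$ over $[t,t+\delta]$. By (11),
$$
\frac1\delta\int_t^{t+\delta}|G(x)-G_\delta(t)|^2dx
\le\frac1{\delta^2}\int_0^\delta\!\int_T|G(x+u)-G(x)|^2dx\,du\le B^2\kappa(\delta)^2.
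$$
So $G_\delta(t)$ lies within $B\kappa(\delta)$ of $f(T)$. If $j\ge2B$ and $\delta\le\delta_j$, then $|G_\delta-z_j|\ge r_j/2$. By homotopy, $G_{\delta_j}$ has winding number $\pm N_j$ about $z_j$. But $|G_{\delta_j}'|\le2/\delta_j$, so the modulus of this winding number is at most $4/(\delta_jr_j)$. This contradicts the choice of $N_j$. The theorem is proved.

\medskip

\textsc{Theorem 3.} \emph{For every $0<\alpha<1/2$ there are three real-valued functions in $\mathrm{Lip}_\alpha$ such that no change of variable gives all three of them coefficients $O(1/|k|)$. For $o(1/|k|)$ there is such a triple in $\mathrm{Lip}_{1/2}$.}

\medskip

We need a space arc of von Koch type.

\medskip

\textsc{Lemma 8.} \emph{Let $m$ be a sufficiently large even integer, let $N$ be $m^2$ or $m^2+2$, and put $\gamma=\log m/\log N$. There are a map $\Lambda:[0,1]\to\mathbb R^3$ and constants $c_1,c_2>0$ such that
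$$
c_1|x-y|^\gamma\le|\Lambda(x)-\Lambda(y)|\le c_2|x-y|^\gamma.
\eqno(12)
$$}

\textsc{Proof.} For distinct $a,b\in\mathbb R^3$ consider the convex double cone
$$
S[a,b]=\big\{a+s(b-a)+v:\ 0\le s\le1,\ v\perp b-a,\ |v|\le\tfrac12\min(s,1-s)|b-a|\big\}.
$$
The double cone of a unit edge of $\mathbb Z^3$ lies within $1/4$ of that edge. So the double cones of disjoint edges are at distance at least $1/2$. If two different edges have a common vertex $p$, then points $z,z'\ne p$ of their respective double cones are seen from $p$ at an angle of at least $\pi/2-2\arctan(1/2)>\pi/6$. Hence
$$
|z-z'|\ge\tfrac12\max\{|z-p|,|z'-p|\}.
\eqno(13)
$$

There is a self-avoiding lattice path $p_0=0,p_1,\ldots,p_N=(m,0,0)$ such that all $S_j=S[p_{j-1},p_j]$ lie in $S=S[p_0,p_N]$. Indeed, start with the straight path. For each even $l\in[m/3,2m/3-1]$ we may replace the edge from $(l,0,0)$ to $(l+1,0,0)$ by the detour
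$$
(l,v_0),\ldots,(l,v_r),(l+1,v_r),\ldots,(l+1,v_0),
$$
where $v_0=0,v_1,\ldots,v_r$ is a self-avoiding lattice path in $[0,m/10]^2$. This adds $2r$ edges, and any integer $r$ with $0\le r\le m^2/100-1$ is possible. For large $m$ we can thus add exactly $N-m$ edges. The double cones of the edges on the axis lie in $S$ by convexity. The others lie in $S$ for large $m$, because $\sqrt2/10<1/6$.

Let $\Theta_j$ be a similarity of ratio $1/m$ taking $p_0,p_N$ to $p_{j-1},p_j$. Then $\Theta_jS=S_j$. By the contraction principle there is a continuous $\Lambda:[0,1]\to S$ with $\Lambda(0)=p_0$, $\Lambda(1)=p_N$ and
$$
\Lambda\big((j-1+x)/N\big)=\Theta_j\Lambda(x),\qquad 0\le x\le1,\quad 1\le j\le N.
$$
The image of an $N$-adic interval of length $N^{-n}$ has diameter at most $m^{-n}\mathrm{diam}\,S$. This gives the upper estimate in (12).

For $x\ge1/N$ the point $\Lambda(x)$ lies in some $S_j$ with $j\ge2$, so $|\Lambda(x)-p_0|\ge3/4$. By self-similarity, $|\Lambda(x)-p_0|\ge\frac34x^\gamma$ for all $x$. Likewise $|\Lambda(x)-p_N|\ge\frac34(1-x)^\gamma$.

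Again by self-similarity, it suffices to prove the lower estimate when $x$ and $y$ do not lie in a common interval $[(j-1)/N,j/N]$. If they lie in nonadjacent intervals, then $|\Lambda(x)-\Lambda(y)|\ge1/2$. If they lie in adjacent ones, then (13) and the preceding paragraph give $|\Lambda(x)-\Lambda(y)|\ge\frac38(|x-y|/2)^\gamma$. The lemma is proved.

\medskip

To prove Theorem 3, put $\rho(t)=|t|/\pi$ for $|t|\le\pi$, and $f=\Lambda\circ\rho$. The three coordinates of $f$ belong to $\mathrm{Lip}_\gamma$ on $T$. Let $h$ be any homeomorphism, $G=f\circ h$ and $v=\rho\circ h$. Since $v$ is not constant, $\widehat v(k)\ne0$ for some $k\ne0$. For small $\delta>0$ this gives
$$
\int_T|v(t+\delta)-v(t)|\,dt\ge2\pi|\widehat v(k)||e^{ik\delta}-1|\ge c\delta,\qquad c>0.
$$
Since $2\gamma\le1$, it follows from (12) that
$$
\frac1\delta\int_T|G(t+\delta)-G(t)|^2dt\ge c\,c_1^2\,\omega(\delta,v)^{2\gamma-1}.
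$$
If $N=m^2$, then $\gamma=1/2$, and (11) excludes $\widehat G(k)=o(1/|k|)$. If $N=m^2+2$, the right-hand side tends to infinity as $\delta\to0$, and (11) excludes $\widehat G(k)=O(1/|k|)$. In the latter case $\gamma>\alpha$ for large $m$. The theorem is proved.

\medskip

By Theorem 3 and Corollary 1, the estimate $o(1/|k|)$ is attainable for all finite families in $\mathrm{Lip}_\alpha$ exactly when $\alpha>1/2$. For $O(1/|k|)$ the case $\alpha=1/2$ is not decided here.

\begin{center}
\textbf{\S~3. The classes $H^\omega$ and $A_\varepsilon$}
\end{center}

Replacing $h(t)$ by $h(-t)$ if necessary, we assume in this section that $h$ preserves orientation. Let $\varphi:\mathbb R\to\mathbb R$ be a lift of $h^{-1}$, and put $u_k=e^{-ik\varphi}$. For Lipschitz $f$, integration by parts gives
$$
2\pi ik\,\widehat{f\circ h}(k)=\int_Tu_k(x)f'(x)\,dx.
\eqno(14)
$$
We give $H^\omega(T)$ the complete norm $\|f\|_\omega=\|f\|_\infty+\sup_{t>0}\omega(t,f)/\omega(t)$.

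\medskip

\textsc{Theorem 4.} \emph{The following conditions are equivalent:}

(i) \emph{for some $h$, $\widehat{f\circ h}(k)=o(1/|k|)$ for all $f\in H^\omega(T)$;}

(ii) \emph{for some $h$, $\widehat{f\circ h}(k)=O(1/|k|)$ for all $f\in H^\omega(T)$;}

(iii) \emph{$\liminf_{\delta\to0}\omega(\delta)/\delta<\infty$.}

\medskip

\textsc{Proof.} Since $\omega(\delta,f)$ is subadditive, (iii) implies that every $f\in H^\omega(T)$ is Lipschitz. Then (i) holds with $h$ the identity. Clearly (i) implies (ii).

Suppose that (ii) holds and $\omega(\delta)/\delta\to\infty$. By the uniform boundedness principle, $|k\,\widehat{f\circ h}(k)|\le B\|f\|_\omega$ with $B$ independent of $f$ and $k$. After doubling $B$, this holds for complex-valued $f$ too.

Let $0<\delta<2\pi$. For measurable $g$ on $T$ with $|g|\le1$, put $f(x)=\int_{x-\delta}^xg$. Then $|f|\le\delta$ and $\omega(t,f)\le2\min(t,\delta)$, so
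$$
\|f\|_\omega\le\mu(\delta)=\delta+2\sup_{0<t\le\delta}t/\omega(t).
$$
Here $\mu(\delta)\to0$ as $\delta\to0$. The right-hand side of (14) equals $\int_T(u_k(x)-u_k(x+\delta))g(x)\,dx$. Taking the supremum over $g$, we obtain for every $k$
$$
\int_T|u_k(x+\delta)-u_k(x)|^2dx\le2\int_T|u_k(x+\delta)-u_k(x)|\,dx\le4\pi B\mu(\delta).
$$
Since $0<\varphi(x+\delta)-\varphi(x)<2\pi$, the average of the first integrand over $k=1,\ldots,n$ tends to $2$ for every $x$ as $n\to\infty$. Hence $B\mu(\delta)\ge1$, which is false for small $\delta$. The theorem is proved.

\medskip

For subadditive $\omega$, condition (iii) means that $\omega(\delta)=O(\delta)$. So Theorem 4 confirms the suggestion made at the end of \S~1 of [1], even with $O$ in place of $o$.

Finally, let $\varepsilon_n>0$, $\varepsilon_n\to0$, and let $A_\varepsilon$ be the class of functions $g$ with $\sum_k\varepsilon_{|k|}|\widehat g(k)|<\infty$. It is shown in [1] that every $H^\omega$ can be brought into $A_\varepsilon$ if $\sum\varepsilon_n/n<\infty$. If this series diverges, $\varepsilon_n$ is nonincreasing and $n\varepsilon_n$ is nondecreasing, then [1] gives a class $H^\omega$, depending on $\varepsilon$, for which this is impossible. Formula (14) allows us to weaken the regularity and to use one class for all $\varepsilon$. As in [6], we combine the closed graph theorem with averaging.

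\medskip

\textsc{Theorem 5.} \emph{If $\varepsilon_n/n$ is nonincreasing and $\sum\varepsilon_n/n=\infty$, then no change of variable brings $\mathrm{Lip}_{1/2}$ into $A_\varepsilon$.}

\medskip

\textsc{Proof.} Suppose that $h$ does. By the closed graph theorem,
$$
\sum_{k\ge1}\varepsilon_k|\widehat{f\circ h}(k)|\le B\|f\|_{\mathrm{Lip}_{1/2}}.
\eqno(15)
$$
Let $\chi_1,\chi_2,\ldots$ be the nonconstant Haar functions on $[0,2\pi]$, orthonormal with respect to $dx/2\pi$. Put $f(x)=\sum_{j\le n}\pm\int_0^x\chi_j$. The sum of the terms of rank $l$ is bounded by $C2^{-l/2}$ and has Lipschitz constant at most $2^{l/2}$. Therefore $\omega(\delta,f)\le C\sum_l\min(2^{-l/2},2^{l/2}\delta)\le C\sqrt\delta$, and $\|f\|_{\mathrm{Lip}_{1/2}}\le C$ for all $n$ and all signs.

Average (15) over the signs, use (14) and Khintchine's inequality, and let $n\to\infty$. Since
$$
\sum_j\bigg|\frac1{2\pi}\int_Tu_k\chi_j\bigg|^2=1-|m_k|^2,\qquad m_k=\frac1{2\pi}\int_Tu_k,
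$$
we obtain $\sum_{k\ge1}(\varepsilon_k/k)(1-|m_k|^2)^{1/2}<\infty$.

The $m_k$ are the Fourier coefficients of a probability measure without atoms. By Wiener's theorem, $\sum_{k=1}^n|m_k|^2=o(n)$. Hence $\sum_{k=1}^n(1-|m_k|^2)^{1/2}\ge n/2$ for large $n$. Summation by parts now gives $\sum\varepsilon_k/k<\infty$, a contradiction. The theorem is proved.

\medskip

The exponent $1/2$ cannot be increased, since by Bernstein's theorem the functions in $\mathrm{Lip}_\alpha$, $\alpha>1/2$, have absolutely convergent Fourier series. The problem in [1, \S~2] of describing the $\varepsilon$ for which every pair can be brought into $A_\varepsilon$ is not settled by these results.

\begin{center}
\textbf{References}
\end{center}

\flushleft
\begin{enumerate}

\item Lebedev, V. V., Change of variable and the rapidity of decrease of Fourier coefficients, \emph{Mat. Sbornik}, \textbf{181}:8 (1990), 1099--1113 (Russian); corrected English transl.: arXiv:1508.06673.

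\item Olevski\v{\i}, A. M., Modifications of functions and Fourier series, \emph{Russian Math. Surveys}, \textbf{40}:3 (1985), 181--224.

\item Saakyan, A. A., Integral moduli of smoothness and the Fourier coefficients of the composition of functions, \emph{Mat. Sbornik}, \textbf{110} (1979), 597--608 (Russian); English transl.: \emph{Math. USSR-Sb.}, \textbf{38} (1981), 549--561.

\item Kahane, J.-P., Katznelson, Y., S\'eries de Fourier des fonctions born\'ees, \emph{Studies in Pure Mathematics, to the Memory of Paul Tur\'an}, Budapest, 1983, pp. 395--410.

\item Lebedev, V., The Bohr--P\'al theorem and the Sobolev space $W_2^{1/2}$, \emph{Studia Math.}, \textbf{231}:1 (2015), 73--81.

\item Lebedev, V., The Sobolev space $W_2^{1/2}$: Simultaneous improvement of functions by a homeomorphism of the circle, arXiv:2511.07840.

\item Kowalski, E., Sawin, W., On the support of the Kloosterman paths, arXiv:1709.05192.

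\item Kozma, G., Olevski\v{\i}, A., Luzin's problem on Fourier convergence and homeomorphisms, \emph{Proc. Steklov Inst. Math.}, \textbf{319} (2022), 124--168.

\item Besicovitch, A. S., Schoenberg, I. J., On Jordan arcs and Lipschitz classes of functions defined on them, \emph{Acta Math.}, \textbf{106} (1961), 113--136.

\item Whitney, H., A function not constant on a connected set of critical points, \emph{Duke Math. J.}, \textbf{1} (1935), 514--517.

\item Bluhm, C., Random recursive construction of Salem sets, \emph{Ark. Mat.}, \textbf{34} (1996), 51--63.

\item Beck, J., Fiala, T., ``Integer-making'' theorems, \emph{Discrete Appl. Math.}, \textbf{3} (1981), 1--8.

\item Brezis, H., Nirenberg, L., Degree theory and BMO. I, \emph{Selecta Math. (N.S.)}, \textbf{1} (1995), 197--263.

\item Azuma, K., Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.}, \textbf{19} (1967), 357--367.

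\item Pommerenke, Ch., \emph{Boundary Behaviour of Conformal Maps}, Springer-Verlag, Berlin, 1992.

\end{enumerate}

\end{document}
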